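\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\tw}[1]{{}^#1\!}
\def\pmod#1{~({\rm mod}~#1)}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem}
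\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[A $Z^*$-theorem for two classes]
{A $Z^*$-Theorem for Pairs of Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Glauberman's $Z^*$-theorem, the square of a class of involutions in a
non-abelian finite simple group contains an element of even order. We show
that in alternating groups and simple groups of Lie type this holds for the
product of any two non-trivial conjugacy classes, with four explicit families
of exceptions. Only one family, in $G_2(q)$, involves two different classes.
We also answer a question of Baer for primes $p\ge5$, by a necessary and
sufficient condition valid in all finite groups.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec:intro}

Two basic results, due to Baer and Suzuki and to Glauberman \cite{Gl}, produce
normal subgroups from information about pairs of conjugate elements:

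\begin{thmA}
 Let $C$ be a conjugacy class of a finite group $G$.
 \begin{enumerate}[\rm(a)]
  \item If any two elements of $C$ generate a $p$-group, then
   $C\subseteq O_p(G)$.
  \item If $C$ consists of involutions and all elements of $CC$ have odd
   order, then $C$ is central modulo $O_{2'}(G)$.
 \end{enumerate}
\end{thmA}

Baer asked what remains of (a) when the two elements are taken from different
classes $C$ and $D$ (see \cite{GM}). Guralnick, Malle and Tiep \cite{GMT}
treated pairs of elements of order $p\ge5$ in almost simple groups, as well as
products of two unipotent classes in groups of Lie type. Guralnick and Malle
\cite{GM} went on to determine the pairs of classes of $3$-elements, and of
involutions, in almost simple groups which always generate a $p$-group.
Products of a class with its inverse were studied in \cite{GR,X}, and squares
by Parker and Saunders \cite{PS1,PS2}. In \cite{PS2} they raise the
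possibility that the square of a class in a simple group contains an element
of even order, and observe that $\fA_5$ is an exception.

In these results either the two classes consist of $p$-elements for one
prime $p$, or one class determines the other. Our main result is a two-class
version of~(b) which makes no assumption on the classes at all. Throughout,
the Tits group is counted as a sporadic group.

\begin{thm}   \label{thm:main}
 Let $S$ be a non-abelian finite simple group which is alternating or of Lie
 type, and let $C,D$ be non-trivial conjugacy classes of $S$. Then all
 elements of $CD$ have odd order if and only if one of the following holds (up
 to interchanging $C$ and $D$):
 \begin{enumerate}[\rm(1)]
  \item $S=\PSL_2(q)$ with $q$ even, and $C=D$ consists of elements of order
   dividing $q+1$;
  \item $S=\PSL_2(q)$ with $q\equiv\pm3\pmod8$, and $C=D$ is unipotent;
  \item $S={}^2G_2(q)$, and $C=D$ is the class of $3$-central elements; or
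  \item $S=G_2(q)$ with $q$ odd, $C$ consists of long root elements, and $D$
   consists of short root elements if $3\mid q$, and of elements of order~$3$
   with centralizer $\SL_3(q)$ or $\SU_3(q)$ otherwise.
 \end{enumerate}
\end{thm}

For these groups this settles Baer's question for all odd primes at once, and
under a much weaker hypothesis:

\begin{cor}   \label{cor:p}
 Let $S,C,D$ be as in Theorem~\ref{thm:main} and let $p$ be an odd prime. Then
 $CD$ consists of $p$-elements if and only if $p=3$, $S=G_2(3^a)$, and $C,D$
 are the classes of long and of short root elements.
\end{cor}

The proof works in the building of $S$. It needs no machine computation and no
restriction on the size of the field. Elements of even order are supplied by
the following result, which has no exceptions.

\begin{thm}   \label{thm:coset}
 Let $P$ be a parabolic subgroup of a finite reductive group $G$, with
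 unipotent radical $U_P$. If $g\in G\setminus P$, then the coset $U_Pg$
 contains an element of even order.
\end{thm}

Our second aim is to pass from simple groups to arbitrary finite groups in
Baer's original question. By \cite[Thm.~1.1]{GM} the two classes commute modulo
$O_p(G)$ provided that no pair generates a group involving $Z_p\wr Z_p$. For
$p\ge5$ we give a complete answer without such a proviso. This part is
independent of Theorem~\ref{thm:main}, and it depends on the classification of
finite simple groups through \cite{GM,GMT}.

\begin{thm}   \label{thm:baer}
 Let $p\ge5$ be a prime and let $x,y$ be $p$-elements of a finite group $G$.
 Then $\langle x,y^g\rangle$ is a $p$-group for all $g\in G$ if and only if
 $$N=C_N(x)\,C_N(y^g)$$
 for all $g\in G$ and all chief factors $N$ of $G$ which are not $p$-groups.
\end{thm}

We do not treat the sporadic groups in Theorem~\ref{thm:main}. For them the
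question is a finite computation with known character tables, which we have
not carried out. In rank at least~$2$ we allow diagonal automorphisms (see
Theorem~\ref{thm:rank2}), but not field or graph automorphisms.

The use of Bruhat cells in the study of class products goes back to Ellers,
Gordeev and Saxl \cite{EG,GS}, and Lemma~\ref{lem:good} is close to their
results on generalized Coxeter cells. The refinement of a parabolic subgroup
in the proof of Theorem~\ref{thm:coset} is the one used by B\'edard and
Lusztig \cite{Lu}. To identify case~(4) we use the work of Parkinson and Van
Maldeghem \cite{PVM} on automorphisms of hexagons.

Theorem~\ref{thm:coset} is proved in Section~\ref{sec:coset}. In
Section~\ref{sec:odd} we derive from it general restrictions on classes whose
product consists of elements of odd order. Section~\ref{sec:simple} contains
the examples and the proof of Theorem~\ref{thm:main}, and
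Section~\ref{sec:baer} the proof of Theorem~\ref{thm:baer}.

\section{On cosets of unipotent radicals}  \label{sec:coset}

A \emph{finite reductive group} is the group $G=\bG^F$ of fixed points of a
Steinberg endomorphism on a connected reductive group in characteristic $r$.
We write $W$ for the Weyl group of its $BN$-pair, $s_i$ ($i\in\Pi$) for the
simple reflections and $w_0$ for the longest element. The \emph{rank} of $G$
is $|\Pi|$. Chambers of the building are identified with Borel subgroups, and
$\delta(x,y)\in W$ is the relative position of the chambers $x,y$. A parabolic
subgroup has \emph{type} $I\subseteq\Pi$ if its Weyl group is $W_I$.

We use the following standard facts (see \cite{AB} and \cite[Ch.~2]{Ca}). If
$P,P'$ are parabolic subgroups, then so is $(P\cap P')U_P$, and its unipotent
radical is $(P\cap U_{P'})U_P$. The group $U_P$ is transitive on the parabolic
subgroups opposite to $P$. A Borel subgroup containing $U_P$ lies in $P$.

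\begin{lem}   \label{lem:opp}
 Let $x_0,x_1,\ldots,x_k$ be a minimal gallery, with $\delta(x_0,x_1)=s$. Then
 there is a chamber $y$ opposite to $x_1,\ldots,x_k$ with $\delta(x_0,y)=sw_0$.
\end{lem}

\begin{proof}
Any $y$ with $\delta(x_0,y)=sw_0$ is opposite to $x_1$. Suppose that $y$ is
opposite to $x_1,\ldots,x_{j-1}$ but not to $x_j$. Then $x_j$ is the only
chamber not opposite to $y$ in the panel containing $x_{j-1}$ and $x_j$. There
is a root subgroup which fixes $x_0,\ldots,x_{j-1}$ and moves $x_j$. Replacing
$y$ by its image under a non-trivial element of this group makes it opposite
to $x_j$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
We use induction on the rank. Put $U=U_P$ and $P'={}^gP\ne P$. Every element
of $UgU$ is conjugate to an element of $Ug$, so it is enough to find an
element of even order in $UgU$.

Suppose first that $P'$ is opposite to $P$. Then so is $P''={}^{g^{-1}}P$, and
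there is $u\in U$ with ${}^uP'=P''$. The element $ug$ interchanges $P$ and
$P''$, so it has even order.

Suppose next that $P$ is maximal and $P'$ is not opposite to $P$. Then $P$ and
$P'$ have no common Levi subgroup, so $R=(P\cap P')U$ is a proper subgroup
of $P$. As $U_Rg\subseteq U\,U_{P'}\,g=UgU$, we may replace $P$ by $R$.

So we may assume that $P$ is not maximal. Let $I$ be its type. Choose chambers
$x_0$ in $P$ and $x_k$ in $P'$ at minimal distance, join them by a minimal
gallery, and let $y$ be as in Lemma~\ref{lem:opp}. Here $\delta(x_0,x_1)=s_i$
with $i\notin I$. Let $P_1\ne G$ be the parabolic subgroup of type
$I\cup\{i\}$ containing $P$. Let $N\le M$ be the parabolic subgroups
containing $y$ whose types are opposite to those of $P\le P_1$.

Then $M$ is opposite to both $P_1$ and ${}^gP_1$. Hence there is
$u\in U_{P_1}\le U$ with ${}^uM={}^{g^{-1}}M$, that is, $gu\in M$. Moreover $N$
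is opposite to $P'$, but not to $P$, because $s_iw_0\notin W_Iw_0$. Let bars
denote images in $M/U_M$. It follows that $\bar N$ is opposite to
$\overline{P'\cap M}$ but not to $\overline{P\cap M}$. Since $gu$ conjugates
$P\cap M$ to $P'\cap M$, its image does not lie in the parabolic subgroup
$\overline{P\cap M}$, whose unipotent radical is $\overline{U\cap M}$. By
induction, $(U\cap M)gu$ contains an element of even order.
\end{proof}

\section{Odd pairs}  \label{sec:odd}

In this section and the next, $\bG$ is simple of adjoint type and
$S=O^{r'}(G)$. We call two non-trivial elements $c,e\in G$ an \emph{odd pair}
if $e^{-1}hch^{-1}$ has odd order for all $h\in S$. This condition is symmetric
in $c$ and $e$. We freely replace $c$ and $e$ by $S$-conjugates, and we always
write
$$z=e^{-1}c.$$
Theorem~\ref{thm:main} describes the odd pairs in $S$, with $c\in C$ and
$e^{-1}\in D$.

\subsection{Pairs in a parabolic subgroup}

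\begin{lem}   \label{lem:GL2}
 Let $c,e\in\GL_2(q)$ be non-central, with images $\bar c,\bar e$ in
 $\PGL_2(q)$, and let $Z=\{e^{-1}hch^{-1}\mid h\in\SL_2(q)\}$.
 \begin{enumerate}[\rm(a)]
  \item Let $q$ be even and $\mu\in\FF_q^\times$. After conjugating $c$ under
   $\SL_2(q)$, there is a $1$-space $\langle v\rangle$ which is fixed by $z$
   but not by $c$, such that $z$ acts as $\mu$ on the quotient.
  \item All elements of $Z$ have odd order in $\PGL_2(q)$ if and only if
  \begin{enumerate}[\rm(i)]
   \item $q$ is even, $\bar c$ and $\bar e$ are conjugate, and they are
    irreducible or $q=2$;
   \item $q\equiv\pm3\pmod8$, and $\bar c$ and $\bar e^{-1}$ are unipotent and
    conjugate in $\PSL_2(q)$; or
   \item $q=3$, and $\bar c,\bar e\in\PSL_2(3)$ have orders $2$ and $3$, in
    some order.
  \end{enumerate}
  \item In cases {\rm(ii)} and {\rm(iii)}, two elements of $Z$ have as their
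   $2$-parts two scalars $\la$ and $-\la$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) By $2$-transitivity we may assume that
$c\langle v\rangle=e\langle v\rangle\ne\langle v\rangle$. Conjugating $c$ by
$\diag(t,t^{-1})$, taken in the basis $v,cv$, multiplies the eigenvalues of $z$
by $t^{\pm2}$.

(b), (c) Let $q$ be even, and scale $c,e$ into $\SL_2(q)$. If $Z$ contains no
involution, then (a) with $\mu=1$ shows that $c$ and $e$ are conjugate. If they
are reducible and $q>2$, they have distinct triangular conjugates with the same
diagonal, which give an involution. Conversely, if $z$ is an involution and
$\tr(ez)=\tr e$, then $e$ fixes the fixed space of $z$. The case $q=2$ is
clear.

Let $q$ be odd. Write $c=a+c_0$ and $e^{-1}=b+d_0$ with scalars $a,b$ and with
$c_0,d_0$ of trace $0$, so that $\tr z=2ab+\tr(d_0c_0)$. Matrices of trace $0$
have order $2$ in $\PGL_2(q)$. If $c$ is semisimple, the conjugates of $c_0$
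are all the matrices of trace $0$ with a given non-zero determinant. On these,
$\tr(d_0c_0)$ takes every value if $e$ is semisimple, and every non-zero value
otherwise. So up to symmetry we may assume that $\bar e$ is unipotent, and
that $a=0$ or $\bar c$ is unipotent.

Let $a=0$. We may assume that $\bar c\in\PSL_2(q)$. All non-zero traces occur
in $Z$, which gives an element of even order in $\PSL_2(q)$ when $q\ge7$. For
$q=5$ we can put $c$ and $e$ into one Borel subgroup. This leaves (iii), where
$Z=-Z$.

Finally let $c,e\in\SL_2(q)$ be unipotent. For commuting conjugates $z$ is
unipotent. For the others, $2-\tr z$ runs through the non-zero squares if $c$
and $e^{-1}$ are conjugate, and through the non-squares otherwise. If $z$ is
non-central and semisimple, then $2-\tr z$ is a square exactly when $-z$ is a
square in its maximal torus. This gives~(ii). In that case both traces $2$
and $-2$ occur.
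\end{proof}

\begin{lem}   \label{lem:par}
 Let $c,e$ be an odd pair, and let $P\ne G$ be a parabolic subgroup
 containing~$c$.
 \begin{enumerate}[\rm(a)]
  \item We have $C_{U_P}(c)\ne1$.
  \item Suppose that $e\in P$, and that $c$ and $e$ both act non-trivially on a
   normal subgroup $K\cong\SL_2(q)$ of $P/U_P$. Then their images in
   $\PGL_2(q)$ are as in Lemma~\ref{lem:GL2}{\rm(b)(i)}.
  \item Suppose that $e\in P$ and $r=2$, and let $M\le U_P$ be an elementary
   abelian normal subgroup of $P$. Then every $z$-invariant linear form on $M$
   is $c$-invariant.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise all elements of $U_Pc$ are conjugate to $c$ under $U_P$. Choose
$e\notin P$ and apply Theorem~\ref{thm:coset} to $g=ce^{-1}$.

(b) In cases (ii) and (iii), conjugation of $c$ under $K$ gives two elements
$z$ whose $2$-parts differ by the central involution of $K$.

(c) For $u\in M$ the element $e^{-1}u^{-1}cu=z[c,u]$ has odd order, as has $z$.
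So $[c,u]\in[z,M]$.
\end{proof}

\subsection{Displacements}
The next lemma applies to elements which need not lie in a common parabolic
subgroup.

\begin{lem}   \label{lem:match}
 Let $c,e$ be an odd pair and $P$ a parabolic subgroup with ${}^cP={}^eP=:P'$.
 If $R=(P\cap P')U_P$ and $R'=(P\cap P')U_{P'}$ have the same type, then
 ${}^cR=R'$.
\end{lem}

\begin{proof}
We have $z\in P$. For $h\in P\cap U_{P'}$ we have
$e^{-1}h^{-1}ch=(e^{-1}h^{-1}e)zh\in U_Pzh$. So the image of $zU_R$ in $P/U_P$
consists of elements of odd order. By Theorem~\ref{thm:coset} we get $z\in R$,
that is, ${}^cR={}^eR$. The same applies with $hch^{-1}$ in place of $c$, for
any $h\in P'\cap U_P$. As $h\in R$, this shows that $h\in{}^cR$. Hence
$U_{R'}\le{}^cR$. So $R'$ and ${}^cR$ contain a common Borel subgroup, and they
have the same type.
\end{proof}

For the rest of this section the rank is at least $2$. We call $w\in W$ a
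\emph{displacement} of $c$ if $\delta(x,cx)=w$ for some chamber $x$. The number
of such chambers is the trace of $c^{-1}T_w$ on the permutation module on
chambers, where $T_w$ is the standard basis element of the Hecke algebra. A
non-empty set $I\subseteq\Pi$ is \emph{good} for $c$ if a Coxeter element of
$W_I$ is a displacement of $c$. Then $c$ lies in a parabolic subgroup $P$ of
type $I$ and acts non-trivially on each simple factor of $P/U_P$. Two subsets
of $\Pi$ are \emph{associate} if the corresponding subgroups of $W$ are
conjugate.

\begin{lem}   \label{lem:good}
 Let $1\ne c\in G$.
 \begin{enumerate}[\rm(a)]
  \item If $I$ is good for $c$, then all Coxeter elements of $W_I$ are
   displacements of $c$, and all associates of $I$ are good for $c$.
  \item If $c$ lies in a parabolic subgroup $P$ of type $I\ne\emptyset$ and is
   regular semisimple in $P/U_P$, then $I$ is good for $c$. This applies
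   when $P$ is minimal among the parabolic subgroups containing $c$.
  \item If $c$ fixes a chamber, then some set $\{i\}$ is good for $c$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) The elements in question have minimal length in one conjugacy class of $W$.
Every trace function on the Hecke algebra takes the same value on the
corresponding $T_w$, see \cite[\S8.2]{GP}.

(b) We work in the building of $P/U_P$, so let $I=\Pi$. Modulo $r$ the
$-T_{s_i}$ are idempotents satisfying the braid relations. Put
$E_w=(-1)^{\ell(w)}T_w$. If $w$ is a Coxeter element, then $E_w-E_{w_0}$ is
nilpotent, and $E_{w_0}$ is a projection onto the Steinberg module. So the
trace of $c^{-1}T_w$ is congruent to $\pm\St(c)=\pm1$ modulo $r$. For the last
assertion, an element which is not regular semisimple centralizes a non-trivial
$r$-subgroup, and so lies in a proper parabolic subgroup.

(c) Some fixed chamber is adjacent to a chamber which is not fixed.
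\end{proof}

The stabilizer of a vertex of type $i$ is a parabolic subgroup of type
$\Pi\setminus\{i\}$. Two distinct vertices of type $i$ are \emph{adjacent} if
they belong to chambers in relative position $s_i$. The common face of these
chambers whose vertices have as types the neighbours of $i$ depends only on the
two vertices. We call it the \emph{line} joining them. Let $A(c)$ be the set
of $i\in\Pi$ such that $c$ maps some vertex of type $i$ to an adjacent vertex.
It contains every good set, so it is not empty.

\begin{lem}   \label{lem:key}
 Let $c,e$ be an odd pair and $i\in A(e)$.
 \begin{enumerate}[\rm(a)]
  \item If $c$ maps a vertex of type $i$ to an adjacent vertex, then it fixes
   the line joining them.
  \item If $I$ is good for $c$ and $i\in I$, then $i$ is an isolated node
   of $I$.
 \end{enumerate}
 In particular, each of $c$ and $e$ lies in a proper parabolic subgroup.
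\end{lem}

\begin{proof}
As $S$ is transitive on ordered pairs of adjacent vertices of type $i$, part
(a) is a special case of Lemma~\ref{lem:match}. For (b), choose a chamber $x$
such that $\delta(x,cx)$ is a Coxeter element of $W_I$ beginning with $s_i$.
Then $c$ maps the vertex of type $i$ of $x$ to an adjacent vertex, and the line
joining them is a face of $x$. But $c$ moves every vertex of $x$ whose type
lies in $I$. Finally, (b) shows that $\Pi$ is not good for $c$ or $e$.
\end{proof}

\begin{lem}   \label{lem:chamber}
 Let $q$ be even and let $G$ be one of $\Sp_4(q)$, $G_2(q)$, $\tw3D_4(q)$,
 $\tw2F_4(q)$. Let $j$ be the short node (either node for $\tw2F_4$).
 \begin{enumerate}[\rm(a)]
  \item If $c$ fixes a chamber and $j\notin A(c)$, then $c$ is unipotent.
  \item If $c,e$ is an odd pair with $A(c)\cap A(e)=\emptyset$, then $c$ and
   $e$ do not both fix a chamber.
 \end{enumerate}
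\end{lem}

\begin{proof}
(a) The semisimple part $t$ of $c$ lies in a maximally split torus $T$. For
each Borel subgroup $B\ge T$, some $C_G(t)$-conjugate of $c$ lies in $B$, and
so acts trivially on the $j$-panel of $B$. Thus $t$ centralizes all root
subgroups in the $W$-orbit belonging to $j$, which forces $t=1$.

(b) Suppose they do. By (a) we may assume that $c$ is unipotent. It acts
non-trivially on some panel. Conjugate $e$ so that it fixes a chamber of this
panel. Then $e$ acts trivially on the panel, and $z$ has even order on it.
\end{proof}

\section{Pairs of conjugacy classes in simple groups}  \label{sec:simple}

\subsection{The examples}
Lemma~\ref{lem:GL2} proves Theorem~\ref{thm:main} for $\PSL_2(q)$. The other
two families arise as follows.

\begin{exmp}   \label{exmp:Ree}
Let $x,y$ be $3$-central elements of ${}^2G_2(q)$, in the centres of Sylow
$3$-subgroups $U$ and $U'$. If $U=U'$, then $xy$ is a $3$-element. Otherwise
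the cyclic group $H$ of order $q-1$ normalizing $U$ and $U'$ is transitive on
$Z(U)\setminus\{1\}$, and the elements interchanging $U$ and $U'$ are
involutions and form a coset of $H$. So $y=x^s$ for an involution $s$, and
$xy=(xs)^2$. This has odd order, since the Sylow $2$-subgroups are elementary
abelian.
\end{exmp}

\begin{exmp}   \label{exmp:G2}
Let $C,D$ be as in Theorem~\ref{thm:main}(4). The product of the corresponding
classes of the algebraic group is a finite union of classes
\cite[Thm.~1.1 and \S6]{GMT}. As it is irreducible, the semisimple parts of its
elements are all conjugate. Taking both factors in one Borel subgroup shows
that they have order $1$ or $3$. So for odd $q$ all elements of $CD$ have odd
order.
\end{exmp}

\subsection{Elements fixing a hyperplane}
For a classical group we denote the natural module by $V$ and lift $c,e$ to
linear maps preserving the form up to a scalar. If $V$ is unitary, of odd
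dimension, or of characteristic $2$, we take them to be isometries.

\begin{lem}   \label{lem:hyper}
 Let $V$ be symplectic or unitary of dimension at least $4$, orthogonal of odd
 dimension at least $5$ with $q$ odd, or unitary of dimension $3$ with $q\ge4$
 even. If $c$ acts as a scalar on a hyperplane, then $c$ belongs to no odd
 pair.
\end{lem}

\begin{proof}
Up to a scalar, $c$ is an isometry with $\dim[V,c]=1$. We call $[V,c]$ its
centre. Suppose that $c,e$ is an odd pair.

\smallskip
Case 1. $V$ is orthogonal.

Here $G=\SO(V)$ and $-c$ is a reflection. The element $e$ fixes a vector
$x\ne0$. Choosing the centre of $-c$ in $x^\perp$ gives $zx=-x$.

\smallskip
Case 2. $V$ is symplectic.

If $q$ is odd, put $c$ into the unipotent radical of a proper parabolic
subgroup containing $e$. This shows that $e$ has odd order, and we lift it to
an isometry of odd order. For any $q$, suppose that $(b,e^2b)\ne0$ and put
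$v=eb+e^{-1}b$. The transvection
$$x\mapsto x-\frac{(x,v)}{(b,e^2b)}\,v$$
fixes $b$ and maps $e^{-1}b$ to $-eb$. If it is conjugate to $c$, we obtain an
element $z$ interchanging the distinct $1$-spaces $\langle b\rangle$ and
$\langle e^{-1}b\rangle$. So the quadratic form $(b,e^2b)$ misses a square
class. If $q$ is even, then $e^4=1$, and we may take $c\ne e$ in one Sylow
$2$-subgroup. If $q$ is odd, then $e^4-1$ has rank at most $1$. So $e$ is a
transvection as well, and Lemma~\ref{lem:GL2} applies in a subgroup
$\Sp_2(q)$ of $S$.

\smallskip
Case 3. $V$ is unitary and $q$ is odd.

Note that the $S$-class of $c$ is a $G$-class. Suppose that $(v,ev)=0$ for all
isotropic $v$. Applying this to $v+\la w$ with $w\in v^\perp$ isotropic gives
$ev\in\langle v\rangle$, so $e$ would be scalar. Hence we may assume that $c$
and $e$ map an isotropic $1$-space $\langle v\rangle$ to the same $1$-space
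outside $v^\perp$. Conjugate $c$ by the isometry which acts as
$\diag(t,t^{-q})$ on $\langle v,cv\rangle$, with $t^{q+1}=-1$, and trivially on
the orthogonal complement. This changes the sign of the eigenvalue of $z$ on
$v$, but not the action of $z$ on $v^\perp/\langle v\rangle$. So one of the two
elements has even order.

\smallskip
Case 4. $V$ is unitary and $q$ is even.

Put $d=e^{-1}$ and $\gamma=\det c$, and let $\Lambda$ be the group of
$(q+1)$th roots of unity. We need a conjugate of $c$ for which $dc$ is not
semisimple.

Let $V_1$ be a non-degenerate invariant subspace on which $d$ is cyclic, with
characteristic polynomial $f$ of degree $k$. Let $g$ be a monic polynomial of
degree $k$, prime to $f$, whose roots lie in $\Lambda$ and have product
$\gamma\det d|_{V_1}$. We claim that $g$ has no repeated root. Indeed, the
companion matrices $X,Y$ of $f,g$ differ by a matrix of rank $1$. By Levelt's
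theorem (see \cite[\S3]{BH}; the proof is valid over any field), they generate
an absolutely irreducible group, and up to conjugacy they are the only pair
with these characteristic polynomials whose difference has rank $1$. So the
pair is conjugate to its conjugate dual, and it preserves a non-degenerate
hermitian form. Similar unitary matrices are conjugate in the unitary group
\cite{Wa}. Hence we can arrange that $d=X$ and $c=X^{-1}Y$ on $V_1$. Then $Y$
is semisimple, which proves the claim.

Recall from \cite{Wa} that $d$ is cyclic on each orthogonally indecomposable
summand. If $d$ has an eigenvalue outside $\Lambda$, take for $V_1$ such a
summand with this eigenvalue. Then $k\ge2$, and $g=(T-\nu)^2(T-1)^{k-2}$ with
suitable $\nu$ contradicts the claim. So all eigenvalues lie in $\Lambda$.

Suppose that $d$ has a Jordan block $V_1$ of size $k\ge2$, say with
eigenvalue $1$. If $\gamma\ne1$, take $g=(T-\nu)^2$ when $k=2$, and otherwise
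$g=(T-\nu)^{k-1}(T-\gamma\nu^{1-k})$ with $\nu\ne1$ and $\nu^{k-1}\ne\gamma$.
If $\gamma=1$, then $c$ is a transvection. Choose $x\ne0$ and $y$ with $dx=x$
and $dy=y+x$. If $\dim V\ge4$, we take the centre of $c$ in
$\langle x,y\rangle^\perp$. If $\dim V=3$, we take $c$ with centre
$\langle x\rangle$ and different from the inverse of the unipotent part of $d$.
In both cases $dc$ is not semisimple.

So $d$ is diagonalizable. Suppose that it has an eigenspace $V_0$ of dimension
at least $2$, say for the eigenvalue $1$, and let $0\ne x\in V_0$ be isotropic.
A transvection with centre $\langle x\rangle$ commutes with $d$, so
$\gamma\ne1$. Choose the centre of $c$ to be $\langle w+x\rangle$ with
$w\in V_0^\perp$ non-isotropic. Then $[V,c]\cap[V,d]=0$, so the fixed space of
$dc$ is $V_0\cap x^\perp$. This is degenerate, so $dc$ is not semisimple.

Thus the eigenvalues of $d$ are distinct. Lemma~\ref{lem:GL2}, applied to the
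sum of two eigenspaces, shows that all their ratios equal $\gamma^{\pm1}$. So
$\dim V=3$, $\gamma$ has order $3$, and we may assume that $f=T^3-1$. Now take
$g=(T-\nu)^2(T-\gamma\nu^{-2})$ with
$\nu\in\Lambda\setminus\langle\gamma\rangle$.
\end{proof}

\subsection{Alternating groups and groups of rank one}

\begin{prop}
 Theorem~\ref{thm:main} holds when $S=\fA_n$.
\end{prop}

\begin{proof}
As $\fA_5\cong\PSL_2(4)$, we may assume that $n\ge6$. A non-trivial element
which is not a $3$-cycle maps some pair of points to a disjoint pair. If this
holds for $c$ and $e$, then by $4$-transitivity we can arrange $ca=eb$ and
$cb=ea$ for two points $a\ne b$, and $z$ interchanges them. So let $c$ be a
$3$-cycle. If $e^2b\ne b$ for some $b$, choose $c$ to fix $b$ and to map
$e^{-1}b$ to $eb$. If $e^2=1$, choose $c$ to fix both points of a $2$-cycle of
$e$. In either case $z$ has a $2$-cycle.
\end{proof}

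\begin{prop}
 Theorem~\ref{thm:main} holds when $S$ is of Lie type of rank $1$.
\end{prop}

\begin{proof}
We may assume that $S$ is not $\PSL_2(q)$. Let $c,e$ be an odd pair. The group
$S$ is $2$-transitive on chambers. Given any chamber moved by $c$ and any
chamber moved by $e$, we can therefore conjugate so that they are the same
chamber $B$, with the same image $B'$. Then $z\in B$. Conjugating $c$ by
$h\in B\cap B'$ multiplies the image of $z$ in $B/U_B$ by $h^{w_0}h^{-1}$. For
$\PSU_3(q)$ with $q$ odd this can be an involution, so there is no odd pair.

For a Suzuki group $\tw2B_2(q)$ we can make $z$ unipotent in this way, so that
$z=1$. Hence $c$ and $e$ are conjugate, and $C_S(c)$ is transitive on the
chambers moved by $c$. There are at least $q^2-1$ of these, so $c$ is an
involution. But two distinct commuting involutions have product of order $2$.

Let $S=\PSU_3(q)$ with $q\ge4$ even. In the same way, and after scaling $e$, we
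can arrange that $cv=ev=:v'$ for an isotropic vector $v$ with $(v,v')\ne0$. Let
$w$ span $\langle v,v'\rangle^\perp$. Then
$$cw=\mu w+yv',\qquad cv'=\la v+xw+av',$$
and similarly for $e$, with the same $\la$ and with $\mu',y',x',a'$. The fixed
space of $z$ is non-degenerate and contains $v$, so $c-e$ has rank at most $1$.
Thus $(\mu-\mu')(a-a')=(x-x')(y-y')$. Conjugation by $\diag(t,t^{-2},t)$ with
$t^{q+1}=1$ replaces $x,y$ by $t^{-3}x,t^3y$, and $t^3$ takes at least three
values. It follows that $xy'=0$, which means that $c$ or $e$ stabilizes
$\langle v,v'\rangle$. The two chambers were chosen independently. So for one
of the two elements, say $c$, every isotropic $1$-space is fixed or lies in an
invariant $2$-space. A cyclic matrix has at most three invariant subspaces of
each dimension, and $3(q+1)+3<q^3+1$. So $c$ is not cyclic, contrary to
Lemma~\ref{lem:hyper}.

Finally let $S={}^2G_2(q)$ with $q\ge27$. Let $\epsilon$ be the linear
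character of order $2$ of $B$. The class function $1_B^S-\epsilon^S$ vanishes
on elements of odd order. By Ward's character table \cite{Wd} it equals
$1+\St-\xi-\xi'$, with $\xi,\xi'$ irreducible and rational valued, of degrees
$k=q^2-q+1$ and $qk$. On non-trivial elements these characters have absolute
value at most $q$, and $|\xi|\le3$ outside the $3$-central class. Averaging
over all products gives
$$0=1+\frac{\St(c)\St(e)}{q^3}-\frac{\xi(c)\xi(e)}{k}
   -\frac{\xi'(c)\xi'(e)}{qk}.$$
As $1/q+4q/k<1$, both $c$ and $e$ are $3$-central.
\end{proof}

\subsection{Groups of rank at least two}
The rest of Theorem~\ref{thm:main} is contained in the following statement.

\begin{thm}   \label{thm:rank2}
 Let $G$ have rank at least $2$, with $G\ne\tw2F_4(2)$. If $c,e\in G$ is an
 odd pair, then $G=G_2(q)$ and the classes of $c$ and $e$ are as in
 Theorem~\ref{thm:main}{\rm(4)}.
\end{thm}

We prove this in a sequence of propositions, by induction on the rank. From
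now on $c,e$ is an odd pair. No proper Levi subgroup has a factor of type $G_2$
or $\tw2F_4$, so we may assume:
\begin{itemize}
 \item[$(*)$] if $c,e$ lie in a parabolic subgroup $P\ne G$, then they do not
  both act non-trivially on a simple factor of $P/U_P$ of rank at least $2$.
\end{itemize}
We number the nodes as in Bourbaki. For classical groups, the vertices of
type $1$ are the (singular) $1$-spaces, which we call \emph{points}. The lines
joining them are the (totally singular) $2$-spaces.

\begin{prop}
 Theorem~\ref{thm:rank2} holds when $G=\PGL(V)$.
\end{prop}

\begin{proof}
Any two points are adjacent. By Lemma~\ref{lem:key}(a), both $c$ and $e$ have a
quadratic minimal polynomial, and we may assume that they stabilize the same
line $L$ and are not scalar on it. By Lemma~\ref{lem:par}(b), $q$ is even, and
either both minimal polynomials are irreducible or both elements are unipotent.
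In either case we can conjugate under $\SL(V/L)$ so that $z$ has an eigenvector
$w\in V/L$, with eigenvalue $\mu$, say. Choose $v\in L$ for this $\mu$ as in
Lemma~\ref{lem:GL2}(a). The linear form
$\varphi\mapsto\varphi(w)+\langle v\rangle$ on the unipotent radical
$\Hom(V/L,L)$ is invariant under $z$ but not under $c$, contrary to
Lemma~\ref{lem:par}(c).
\end{proof}

Now let $V$ be symplectic, unitary or orthogonal, of Witt index $n\ge2$. In the
orthogonal case we write $Q$ for the quadratic form. Using the exceptional
isomorphisms, we assume that $\dim V\ge7$ or $\dim V=5$ if $V$ is orthogonal,
with $q$ odd when $\dim V$ is odd, and that $q$ is even if $V$ is symplectic of
dimension $4$.

\begin{prop}   \label{prop:adjacent}
 For these groups, $1\notin A(c)\cap A(e)$.
\end{prop}

\begin{proof}
Otherwise, by Lemma~\ref{lem:key}(a), we may assume that $c$ and $e$ stabilize
a line $L$ and are not scalar on it. Let $P$ be the stabilizer of $L$. Then $q$
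is even. In the unitary case this follows from Lemma~\ref{lem:GL2}(b) over
$\FF_{q^2}$, and otherwise from Lemma~\ref{lem:par}(b).

Let $V$ be symplectic or unitary. Choose $v\in L$ as in Lemma~\ref{lem:GL2}(a)
with $\mu=1$, and let $y\in v^\perp\setminus L^\perp$. On the elementary
abelian group $M=\{u\in U_P\mid[V,u]\subseteq L\}$, the linear form
$u\mapsto(y,uy-y)$ is $z$-invariant. It vanishes on the transvections with
centre $\langle v\rangle$, but not on those with centre $\langle cv\rangle$.
This contradicts Lemma~\ref{lem:par}(c).

So $V$ is orthogonal. Each irreducible factor of the characteristic polynomial
of $c$ or $e$ is self-dual. Otherwise its primary component would be totally
singular, and Lemma~\ref{lem:par}(a) would fail for the stabilizer of this
subspace. Together with Lemma~\ref{lem:par}(b), this allows us to assume that
$c$ and $e$ agree on $L$, with characteristic polynomial $f=T^2+\tau T+1$,
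where $f$ is irreducible or $\tau=0$.

Put $\bar V=L^\perp/L$, $U=U_P$ and $M=U/Z(U)\cong L\otimes\bar V$. Then $Z(U)$
is central in $H=\langle c,e\rangle U$. A non-linear irreducible complex
representation $\rho$ of $U$ has degree $|M|^{1/2}$ and is determined by its
central character. So it extends to a unitary projective representation of $H$
whose factor set is inflated from $H/U$. Conjugation by $\rho(x)$ permutes the
basis $\rho(m)$, $m\in M$, of the matrix algebra up to signs. Hence
$|\tr\rho(x)|^2\le|C_M(x)|$, with equality if $x$ has odd order. The elements
$e^{-1}ucu^{-1}$ with $u\in U$ have odd order and lie in $zU$, so they are all
$U$-conjugate to $z$. Averaging over $u$ and using Schur's lemma gives
$|\tr\rho(c)|\,|\tr\rho(e)|=|M|^{1/2}|\tr\rho(z)|$. Therefore
$$\dim C_M(c)+\dim C_M(e)\ge2\dim\bar V+\dim C_M(z).$$
But $C_M(c)$ is isomorphic to the kernel of $f(c)$ on $\bar V$, and similarly
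for $e$. So $f(c)=f(e)=0$ on $\bar V$, and $z$ has no non-zero fixed vector on
$\bar V$. This remains true when we conjugate $c$ under $\Omega(\bar V)$.

If $\tau=0$, both elements are unipotent on $\bar V$, and we can put them into
one Sylow $2$-subgroup. Otherwise $(w,cw)=\tau Q(w)=(w,ew)$ for all
$w\in\bar V$. For non-singular $w$ we can then arrange $cw=ew$, by Witt's lemma
and since $\dim\bar V\ge4$. In both cases $z$ has a fixed vector on $\bar V$, a
contradiction.
\end{proof}

Put $b_c(u,v)=(u,cv)$. A line $L$ is opposite to $cL$ exactly when $b_c$ is
non-degenerate on $L$.

\begin{lem}   \label{lem:lines}
 The forms $b_c$ and $b_e$ are each non-degenerate on some line. If
 $1\notin A(c)$, then $b_c$ is anisotropic on some line.
\end{lem}

\begin{proof}
Suppose that $c$ maps $\langle v\rangle$ to an adjacent point. Choose a
singular $y\in v^\perp$ which is perpendicular to neither $cv$ nor $c^{-1}v$.
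Then $b_c$ is non-degenerate on $\langle v,y\rangle$.

Now let $1\notin A(c)$, so that every singular $v\ne0$ with $b_c(v,v)=0$ is an
eigenvector. Suppose that every line contains a fixed point. Let
$\langle v\rangle$ be a point moved by $c$. It lies on at least three lines, so
there are at least three fixed points. Perpendicular fixed points have the same
eigenvalue. If two fixed points had different eigenvalues, their eigenspaces
would therefore be dual to each other and $1$-dimensional, and there would be
no further fixed point. So all fixed points lie in one eigenspace $V_0$, and
$v^\perp\subseteq\langle v\rangle+V_0$. If $V_0$ has codimension $2$, this
forces every moved point into the $2$-space $V_0^\perp$. That is impossible, as
every line through $\langle v\rangle$ is spanned by moved points. So $V_0$ is a
hyperplane. This contradicts Lemma~\ref{lem:hyper}, since in even dimension
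orthogonal reflections do not lie in $G$.
\end{proof}

\begin{prop}
 Theorem~\ref{thm:rank2} holds for the symplectic, unitary and orthogonal
 groups.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:adjacent} we may assume that $1\notin A(c)$. Take a
line on which $b_c$ is anisotropic, and any line on which $b_e$ is
non-degenerate. We conjugate so that they are the same line $L$, and so that
$cL=eL$. Then $z$ stabilizes $L$, and $b_c(u,v)=b_e(u,zv)$ for $u,v\in L$. Let
$\GL(L)$ act by isometries on $L\oplus cL$ and trivially on its orthogonal
complement. Conjugating $c$ or $e$ by an element of this group changes the
corresponding form on $L$ by a base change, and does not change the action of
$z$ on $L^\perp/L$. Conjugation under $\SL(L)$ is always allowed.

\smallskip
Case 1. $V$ is unitary.

The map $v\mapsto b_c(v,v)$ sends $L\setminus\{0\}$ onto $\FF_{q^2}^\times$.
Indeed, its composite with any $\FF_q$-linear form has a non-trivial zero, and
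we can scale by norms. Given non-isotropic vectors for $b_c$ and for $b_e$, we
extend them to unimodular bases in which the Gram matrices are
$$B=\begin{pmatrix}a&0\\ \beta&\Delta/a\end{pmatrix},\qquad
  B'=\begin{pmatrix}a'&0\\ \beta'&\Delta'/a'\end{pmatrix}.$$
Here $\Delta,\Delta'$ are fixed, $a\ne0$ is arbitrary, and we may assume that
$z$ acts on $L$ as $B'^{-1}B$. If $q$ is odd, the ratio of the eigenvalues runs
through a square class of $\FF_{q^2}^\times$, so it can have even order.

If $q$ is even, scale the forms so that $\Delta=\Delta'=1$, and take $a=a'$.
Then $\beta=\beta'$. A diagonal base change multiplies $\beta$ by any
$(q+1)$th root of unity, so $\beta=\beta'=0$. Thus every non-isotropic vector
for $b_e$ has the same left and right orthogonal space. If $a\notin\FF_q$, then
the form $\diag(a,a^{-1})$ is anisotropic and only two points have this
property. So $a\in\FF_q$. But then $b_c$ is hermitian on $L$, and hence
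isotropic.

\smallskip
In the remaining cases, write $b_c(u,v)=\det(u,m_cv)$ and
$b_e(u,v)=\det(u,m_ev)$ on $L$. Then $z$ acts on $L$ as $m_e^{-1}m_c$, the group
$\SL(L)$ acts on $m_c$ by conjugation, and $m_c$ is irreducible. We reach a
contradiction in each of the following situations:
\begin{itemize}
 \item[$(\alpha)$] $b_e$ is isotropic but not alternating on $L$;
 \item[$(\beta)$] $q$ is odd and the $S$-class of $e$ is invariant under
  $\GL(L)$.
\end{itemize}
If $m_e$ is not scalar, this follows from Lemma~\ref{lem:GL2}(b),(c), because
$L^\perp\ne L$ for odd $q$. If $m_e$ is scalar in $(\beta)$, conjugate $e$ by an
element of determinant $-1$. This changes the sign of $z$ on $L$.

\smallskip
Case 2. $V$ is symplectic or orthogonal, and $e$ fixes no point.

By Lemma~\ref{lem:key}, $e$ acts irreducibly on a totally singular subspace $Y$
of dimension at least $2$. Suppose that $(y,ey)\ne0$ for some singular
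$y\notin Y^\perp$. By irreducibility there is $x\in Y\cap y^\perp$ such that
neither $ex$ nor $e^{-1}x$ lies in $y^\perp$. Then $b_e$ is non-degenerate on
$\langle x,y\rangle$, and $(\alpha)$ holds. So there is no such $y$.

A quadratic form which vanishes outside a subspace of codimension at least $2$
is zero. If $V$ is symplectic, it follows that $e^2$ is scalar. Then $q$ is
odd, and $(\beta)$ holds.

So let $V$ be orthogonal, and let $e^*$ be the adjoint of $e$. Comparing $y$
with $y+x$ for $x\in Y\cap y^\perp$ shows that $e+e^*$ stabilizes every
hyperplane of $Y$, so it acts on $Y$ as a scalar $\tau$. The form
$(v,ev)-\tau Q(v)$ is then invariant under translation by $Y$. Hence it
vanishes outside $Y^\perp$, and so everywhere. Thus $e+e^*=\tau$, the minimal
polynomial of $e$ is an irreducible quadratic, and every point lies on an
$e$-invariant line. It follows that $\dim V$ and $n$ are even, so $n\ge4$.

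Let $I$ be good for $c$. If $c$ stabilizes a totally singular subspace $X$,
then it maps no point of $X^\perp/X$ to an adjacent point. Applying this to the
smallest node of $I$ gives $I=\{n\}$, or $I\subseteq\{n-1,n\}$ in type $D_n$.
So $c$ and $e$ both stabilize a line and act non-trivially on the quotient of
its orthogonal space by it. By $(*)$, the type is $D_4$. Then $I=\{3,4\}$, as
single nodes are associate to $\{1\}$, and $A(e)$ meets $\{3,4\}$. After
applying triality, this contradicts Proposition~\ref{prop:adjacent}.

\smallskip
Case 3. $V$ is symplectic or orthogonal, and $e$ fixes a point.

If $n\ge3$, then by Lemma~\ref{lem:good} both $c$ and $e$ have good sets in
$\Pi\setminus\{1\}$, contrary to $(*)$. So $n=2$.

Let $G=\Sp_4(q)$ with $q$ even. Proposition~\ref{prop:adjacent} and the graph
automorphism give $A(c)=\{2\}$ and $A(e)=\{1\}$. So $e$ fixes a chamber. The
graph automorphism interchanges the roles of $c$ and $e$, so $c$ fixes a
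chamber as well. This contradicts Lemma~\ref{lem:chamber}(b).

Finally let $G=\SO_5(q)$ with $q$ odd. We may assume that $c$ and $e$ lie in a
point stabilizer $P$, where $P/U_P=\FF_q^\times\times\PGL_2(q)$, and that $c$
has non-trivial image in $\PGL_2(q)$. Suppose that $e$ has too. As $P\cap S$
maps onto $\PGL_2(q)$, we are in case (iii) of Lemma~\ref{lem:GL2}(b). By
Lemma~\ref{lem:par}(a), the element whose image has order $3$ has trivial
component in $\FF_3^\times$. Then so has the other one. Thus
$c,e\in S\cong\PSU_4(2)$, a group already treated.

So $e$ has trivial image in $\PGL_2(q)$, and $e\in U_P$ by
Lemma~\ref{lem:par}(a). View $e$ as a vector in the orthogonal $3$-space $U_P$.
If it is singular, then $e$ is a transvection of $\Sp_4(q)$, and
Lemma~\ref{lem:hyper} applies. Otherwise $e$ centralizes a subgroup
$\SO_2^\pm(q)$ not contained in $S$, and $(\beta)$ holds.
\end{proof}

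\begin{prop}
 Theorem~\ref{thm:rank2} holds when $W$ has type $F_4$, $E_6$, $E_7$ or $E_8$.
\end{prop}

\begin{proof}
Let $I$ be the type of a minimal parabolic subgroup containing $c$, or a single
good node if $c$ fixes a chamber. Define $J$ in the same way for $e$. These are
good proper subsets of $\Pi$. We use Lemma~\ref{lem:key}(b) and $(*)$ for all
their associates. Subsets of the same type, with root lengths taken into
account, are associate except for the types $3A_1$, $A_3A_1$ and $A_5$ in $E_7$
(see \cite[\S2.3]{GP}).

\smallskip
Case 1. $W$ has type $F_4$, with long nodes $1,2$.

Suppose that $I=\{1,3,4\}$. Then $J\subseteq\{1,2\}$, and $\{1,2\}$ is not good
for $e$. An element of $\PGL_3$ which is irreducible on a $2$-space is regular
semisimple. So $e$ fixes a chamber, and hence a chamber in every panel which it
stabilizes. Now $c$ and $e$ both act non-trivially on the factor $\SL_2$ of a
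Levi subgroup of type $I$, with $c$ irreducible and $e$ reducible. This
contradicts Lemma~\ref{lem:par}(b). The set $\{1,2,4\}$ is excluded in the same
way, and the same applies to $J$.

All other proper subsets have an associate in $\{1,2,3\}$ or in $\{2,3,4\}$. By
$(*)$ and symmetry, we are left with $\{1,2\}\subseteq I\subseteq\{1,2,3\}$ and
$\{3,4\}\subseteq J$. So $\{1,2,3\}$ is not good for $c$, and $I=\{1,2\}$. The
Levi subgroup of type $\{1,2,3\}$ is orthogonal of dimension $7$ or $8$. In its
natural module, $c$ is irreducible on a totally singular $3$-space $Y$. Then
$c$ has no eigenvector in $Y\otimes(Y^\perp/Y)$ or in $\Lambda^2Y$, so it is
regular semisimple in this Levi subgroup. This contradicts
Lemma~\ref{lem:good}(b).

\smallskip
Case 2. $W$ has type $E_n$.

If both $I$ and $J$ have associates containing the node $4$, then $4$ is
isolated in both, and $(*)$ fails for $\Pi\setminus\{2\}$. So we may assume that
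no associate of $J$ contains $4$. A subset of the path $2,4,5,\ldots,n$
corresponds to a composition of $n-1$, and the Weyl group of the path permutes
its parts.

If $\{1,3\}\not\subseteq J$, we may assume that $3\notin J$. As no reordering of
the parts brings in the node $4$, and $J$ is not a single node, all parts equal
$2$. If $\{1,3\}\subseteq J$, then no associate of $I$ meets $\{1,3\}$. So $I$
lies in the path, and all its parts are even. For otherwise we could arrange
$2\in I$ and then exchange $2$ for $3$ under $W(D_{n-1})$. In both cases $n=7$,
and one of the two sets contains $\{2,5,7\}$. We now call this set $J$.

The nodes $2,5,7$ are then absent or isolated in every associate of $I$. So a
component of $I$ of rank at least $2$ lies in $\{1,3,4\}$. The types $A_2$,
$A_2A_1$, $A_2+2A_1$ and $A_3$ have representatives containing $\{6,7\}$, and
$\{1,3,4,6\}$ and $\{1,3,4,7\}$ are associate to $\{1,4,5,6\}$. Hence $I$
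consists of isolated nodes, or $I=\{1,2,3,5,7\}$. Each of $2,5,7$ therefore
lies in an associate of $I$, and by symmetry $J$ is also of this form. All
these sets have an associate containing $5$ but not $4$. So $(*)$ fails for
$\Pi\setminus\{4\}$.
\end{proof}

\begin{prop}
 Theorem~\ref{thm:rank2} holds for $G_2(q)$, $\tw3D_4(q)$ and $\tw2F_4(q)$.
\end{prop}

\begin{proof}
Here $G=S$, and the building is a generalized $m$-gon with $m=6$ or $8$. For
$m=6$ let $a$ be the long and $b$ the short node, and let $P_a,P_b$ be
parabolic subgroups of types $\{a\},\{b\}$. Then $P_b=N_G(X)$ for a long root
subgroup $X$.

For even $q$ the Levi subgroup of $P_b$ is $K\times\FF_q^\times$, with
$K=\SL_2(q)$ or $\SL_2(q^3)$, and $\mu\in\FF_q^\times$ acts as $\mu$ on
$U_{P_b}/X$ and as $\mu^2$ on $X$. Irreducible elements of $K$ have order prime
to $q-1$. So Lemma~\ref{lem:par}(a) gives:
\begin{itemize}
 \item[$(\dagger)$] if $q$ is even and $c$ or $e$ lies in $P_b$ and fixes no
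  chamber, then it lies in $KU_{P_b}$.
\end{itemize}

\smallskip
Step 1. $A(c)\cap A(e)=\emptyset$.

Otherwise $c$ and $e$ lie in a maximal parabolic subgroup $P$ and act
non-trivially on its panel. Suzuki groups have no odd pairs, so
Lemma~\ref{lem:par}(b) applies, and $q$ is even. Unless $m=6$ and $P=P_b$, the
group $P$ has a normal subgroup of order $q^2$ which is the natural module for
$\SL_2(q)$. Then Lemma~\ref{lem:GL2}(a) with $\mu=1$ contradicts
Lemma~\ref{lem:par}(c). If $P=P_b$, then by $(\dagger)$, or because $q=2$, we
may assume that $z\in U_P$. Then $e^{-1}ucu^{-1}=1$ for all $u\in U_P$. So $c$
centralizes $U_P$, which is absurd.

\smallskip
Step 2. Neither $c$ nor $e$ has a displacement of even length $2k$ with
$0<2k<m$.

Suppose that $c$ has one. Then there is a path $p_0,\ldots,p_{2k+1}$ of vertices
with $cp_0=p_{2k}$ and $cp_1=p_{2k+1}$. Some simple reflection is a displacement
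of $e$. If $w$ is a displacement and $\ell(s_iws_i)=\ell(w)+2$, then so is
$s_iws_i$. Hence $e$ moves some vertex to distance $2k$. But the conclusion of
Lemma~\ref{lem:match} fails for the stabilizers of both $p_0$ and $p_1$.

\smallskip
Step 3. $m=6$ and $q$ is odd.

Let $A(c)=\{a\}$ and $A(e)=\{b\}$. As in Step~2, $c$ maps a vertex of type $a$
to an opposite vertex, and $e$ does so for type $b$. Suppose that both do so
for the same type. Let $P$ be the stabilizer of such a vertex, $H$ a Levi
subgroup, and $K$ its normal subgroup $\SL_2$. Let $K'$ be the subgroup $\SL_2$
belonging to the orthogonal root, with Weyl element $\dot w$. We may assume
that $c\in\dot wh_1U_P$ and $e\in\dot wh_2U_P$ with $h_1,h_2\in H$, so that
$z\in h_2^{-1}h_1U_P$. As $\dot w$ centralizes $K$, conjugation of $c$ under $K$
conjugates $h_1$. By Lemma~\ref{lem:GL2}(b),(c), one of $h_1,h_2$ is central in
$H$. Conjugating the corresponding element $c$ or $e$ by a suitable involution
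of the maximally split torus multiplies it by the central involution of $K'$,
modulo $U_P$. This involution is central in $H$, a contradiction.

So $c$ maps no vertex of type $b$, and $e$ no vertex of type $a$, to an
opposite vertex. Such automorphisms are classified in \cite{PVM}. Those of the
first kind are the long root elements. Those of the second kind form, for
$G_2(q)$, the class $D$ of Theorem~\ref{thm:main}(4), while for $\tw3D_4(q)$
they are not inner.

\smallskip
Step 4. $m=6$ and $q$ is even.

Again let $A(c)=\{a\}$ and $A(e)=\{b\}$. Suppose that $c$ fixes a chamber. By
Lemma~\ref{lem:chamber}, $c$ is unipotent and $e$ fixes no chamber. We may
assume that $c\in U_{P_b}\setminus X$ and $e\in P_b$. By $(\dagger)$, $z$
centralizes $X$. But all elements of $cX$ are conjugate to $c$ under $U_{P_b}$,
and $zX$ contains an element of even order.

So $c\in P_a$ fixes no chamber. Write $c=tu$ for its Jordan decomposition, with
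$t$ in a Levi subgroup of $P_a$. If $u=1$, then $c$ is regular semisimple in the
subgroup of maximal rank of type $A_2$ given by the long roots. By
Lemma~\ref{lem:good}(b), applied in this subgroup, $c$ has a displacement of
order $3$, and so of length $4$. If $u\ne1$, then $t$ centralizes a non-trivial
element of $U_{P_a}$. As $q+1$ and $q^3-1$ are coprime, this forces $t$ into
the long root subgroup $\SL_2(q)$, and $C_G(t)$ is the product of a cyclic group
and $\SL_2(q)$ or $\SL_2(q^3)$. So $c$ is regular, with connected centralizer in
$\bG$. Steinberg's cross-section of the regular classes lies in the Bruhat cell
of a Coxeter element, and for these groups it can be chosen $F$-stable
\cite[\S1]{St}. Hence $c$ has a displacement of length $2$. Both cases
contradict Step~2.

\smallskip
Step 5. $m=8$.

By Lemma~\ref{lem:chamber}(b) we may assume that $c$ fixes no chamber. Then it
stabilizes $f\ge1$ panels of one type, of size $s+1$, say, and no panels of the
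other type, of size $t+1$. Here $\{s,t\}=\{q,q^2\}$ and $\St(c)=1-f$. Let $T,T'$
be the corresponding generators of the Hecke algebra. There are four linear
characters, and three representations of degree $2$ in which $TT'$ has
eigenvalues $\sqrt{st}\,\zeta^{\pm k}$ for $k=1,2,3$, with $\zeta=\exp(\pi i/4)$.
Each corresponds to a character of $G$. Let $\rho_k$ be the values at $c^{-1}$
for the representations of degree $2$, and let $\rho$ be the value for
$(T,T')\mapsto(-1,t)$. Counting stable panels shows that the value for
$(T,T')\mapsto(s,-1)$ is $\rho+f$. By Step~2 the traces of $c^{-1}TT'$ and
$c^{-1}(TT')^3$ vanish:
\begin{align*}
 st+1-f-s(\rho+f)-t\rho+\sqrt{2st}\,(\rho_1-\rho_3)&=0,\\
 (st)^3+1-f-s^3(\rho+f)-t^3\rho-st\sqrt{2st}\,(\rho_1-\rho_3)&=0.
\end{align*}
Eliminating $\rho_1-\rho_3$ yields
$$(q^2-q+1)(q^6+1-f)=qs^2f+q^3(q^2+1)\rho.$$
So $\rho$ is an integer and $q^3$ divides $f-1$. Now $f-1$ is $|C_G(c)|_2$ if
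$c$ is semisimple, and $0$ otherwise. By \cite{Sh}, the centralizer of the
semisimple part of $c$ is a torus or has type $A_1$ or $\tw2A_2$ when $s=q$.
When $s=q^2$, it is a torus or the product of $\tw2B_2(q)$ with a cyclic group
of order $q\pm\sqrt{2q}+1$.

If $s=q$, then $f\in\{1,q^3+1\}$, whereas the equation shows that $q^2+1$
divides $f$. If $s=q^2$, then $f=1$ and $\rho=q^2(q-1)$. But then $c$ is not
semisimple, and $\rho^2\le|C_G(c)|<2q^3$, a contradiction.
\end{proof}

Theorem~\ref{thm:rank2} is now proved. Together with Examples~\ref{exmp:Ree}
and~\ref{exmp:G2} and the preceding propositions, it gives
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:p}]
We go through the cases of Theorem~\ref{thm:main}. In (1), $CD$ contains
non-trivial elements of orders dividing $q+1$ and, by Lemma~\ref{lem:GL2}(a),
$q-1$. In (2) all traces $2-t^2$ occur, so $CD$ contains non-trivial unipotent
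and semisimple elements. In (3), $CD$ contains elements of order $3$, and
varying the image of $z$ in $B/U_B$ as above gives elements which are not
$3$-elements. In (4), if $r\ne3$ then a commuting pair has product of order
$3r$, and if $r=3$ then Example~\ref{exmp:G2} applies.
\end{proof}

\section{Baer's question}  \label{sec:baer}

Throughout this section $p\ge5$, and $G$ is an arbitrary finite group. Let $L$
be a non-abelian finite simple group. We need two facts about $\Aut(L)$.

First, if $\alpha,\beta\in\Aut(L)$ are non-trivial $p$-elements, then
$\langle\alpha,\beta^s\rangle$ is not a $p$-group for some $s\in L$. This is
\cite[Cor.~4.4]{GM}, applied to powers of order $p$.

Second, no coset $L\alpha$ consists of $p$-elements. Otherwise let $P$ be a
Sylow $p$-subgroup of $L\langle\alpha\rangle$ containing $\alpha$. A
$p'$-element $k$ normalizing $P$ lies in $L$. So $k\alpha$ is a $p$-element
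normalizing $P$, whence $k=1$. But a group with a self-normalizing Sylow
$p$-subgroup is solvable when $p\ge5$, by \cite[Thm.~1.1]{GMN}.

\begin{lem}   \label{lem:forest}
 Let $N$ be a minimal normal subgroup of $G$ which is not a $p$-group. If
 $\langle x,y^n\rangle$ is a $p$-group for all $n\in N$, then
 $N=C_N(x)C_N(y)$.
\end{lem}

\begin{proof}
Let $N$ be abelian and $n\in N$. Then $\langle x,y\rangle$ and
$\langle x,y^n\rangle$ are Sylow $p$-subgroups of $N\langle x,y\rangle$, so they
are conjugate under some $h\in N$. Comparing images modulo $N$ gives $x^h=x$
and $y^h=y^n$. Hence $n\in C_N(y)C_N(x)$.

Now let $N$ be a direct product of non-abelian simple groups. Form a bipartite
graph whose vertices are the orbits of $\langle x\rangle$ and the orbits of
$\langle y\rangle$ on the simple factors. Each factor is an edge, joining the
two orbits which contain it. Call an $\langle x\rangle$-orbit \emph{marked} if
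some power of $x$ induces a non-trivial automorphism of its members, and
similarly for $y$.

Suppose that the distinct edges $L_1,\ldots,L_{2k}$ form a cycle. Some word
$x^{a_1}y^{b_1}\cdots x^{a_k}y^{b_k}$ carries $L_1$ once around this cycle and
induces an automorphism $\alpha$ of $L_1$. Replacing $y$ by $y^s$ with
$s\in L_1$ affects only the last step, and replaces $\alpha$ by $\alpha s$. So a
coset of $L_1$ consists of $p$-elements, which is impossible. Thus the graph is
a forest.

Suppose that two marked vertices are joined by a path. By symmetry we may
assume that it starts at an $\langle x\rangle$-orbit, with first edge $L_1$. A
power of $x$ induces a non-trivial automorphism $\alpha$ of $L_1$. Transporting
a non-trivial automorphism from the other end of the path gives a word in $x,y$
which induces some $\beta\ne1$ on $L_1$. Replacing $y$ by $y^s$ with $s\in L_1$
replaces $\beta$ by $\beta^s$. So $\langle\alpha,\beta^s\rangle$ is a $p$-group
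for all $s\in L_1$, which is again impossible.

We can therefore choose a root in each tree such that all other vertices are
unmarked. Let $n\in N$. We construct $u\in C_N(x)$ and $v\in C_N(y)$ with
$uv=n$, one orbit at a time, working away from the roots. On a root we take all
coordinates of $u$ or $v$ to be trivial. On any other orbit the centralizer is
a full diagonal subgroup. So the coordinate on the edge leading towards the
root can be chosen so that $uv$ and $n$ agree on that edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baer}]
The condition is necessary by Lemma~\ref{lem:forest}, applied to $x$ and $y^g$
in the quotients of $G$. For the converse we use induction on $|G|$, and we may
take $g=1$. Let $N$ be a minimal normal subgroup, so that
$\langle x,y\rangle N/N$ is a $p$-group. We may assume that $N$ is not a
$p$-group. By Sylow's theorem, $\langle x,y^n\rangle$ is a $p$-group for some
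$n\in N$. Write $n=vu$ with $v\in C_N(y)$ and $u\in C_N(x)$. Then
$\langle x,y\rangle^u=\langle x,y^n\rangle$ is a $p$-group.
\end{proof}

\end{document}
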